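\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Polynomial Maps and Mahler's Problem]
{Polynomial Maps and Mahler's Problem on Liouville Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maillet proved that nonconstant rational functions over $\Q$ preserve
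Liouville numbers, and Mahler asked which analytic functions do so. Marques
recently showed that all such functions are rational. We treat the problem
for matrices of every size. If a real-analytic map $F$ from $m\times n$ to
$r\times s$ matrices sends Liouville matrices to Liouville matrices, then
there is a nonzero polynomial map $W$ such that
\[
W(\operatorname{graph}A)\subseteq\operatorname{graph}F(A)
\qquad\text{for all }A.
\]
When $F$ has rational Taylor coefficients, we determine exactly the least
Diophantine exponent of $F(A)$ at a Liouville matrix $A$. For $n\geq2$, we
also show that the only diffeomorphisms with H\"older derivative preserving
Liouville matrices are the projective transformations over $\Q$. The main
tool is a non-divergence theorem at rational points, obtained by applying the
Kleinbock--Margulis estimate to a lattice of jets.
\end{abstract}

\maketitle

\section{Introduction}

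In his 1984 list of problems, Mahler~\cite{Mahler} asked which analytic
functions send every Liouville number to a Liouville number, and in particular
whether a transcendental entire function can do so. He was prompted by
Maillet's theorem~\cite{Maillet} that the nonconstant elements of $\Q(x)$
have this property. The natural setting for Diophantine approximation is that
of systems of linear forms, and this paper studies Mahler's problem there.

Let $M_{m,n}$ be the space of real $m\times n$ matrices. The \emph{exponent}
$\omega(A)$ of $A\in M_{m,n}$ is the supremum of the $\omega>0$ for which
\[
|Aq-p|<|q|^{-\omega}
\]
has infinitely many solutions $(q,p)\in\Z^n\times\Z^m$ with $q\neq0$.
Dirichlet's theorem gives $\omega(A)\geq n/m$. The exponent measures how
closely integer vectors approach the graph
\[
\Gamma(A):=\{(q,Aq):q\in\R^n\}\subset\R^{n+m}.
\]
We call $A$ \emph{resonant} if $\Gamma(A)$ contains a nonzero integer vector,
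and \emph{Liouville} if it is not resonant and $\omega(A)=\infty$. For $n=1$
these are the Liouville vectors of simultaneous approximation. For $m=1$ they
are the Liouville frequency vectors of small divisor theory.

A map $F$ from an open subset of $M_{m,n}$ to $M_{r,s}$ has \emph{Maillet's
property} if $F(A)$ is Liouville whenever $A$ is. It has the \emph{weak
Maillet property} if $\omega(F(A))=\infty$ whenever $A$ is Liouville.

\subsection*{The scalar problem and earlier work on matrices}

For numbers, the problem is now well understood. Lelis, Moreira, and
Silva~\cite{LMS} found transcendental functions with Maillet's property in
every class $C^k$, and Marques~\cite{MarquesSmooth} found transcendental
$C^\infty$ diffeomorphisms with it. Marques~\cite{MarquesI} then answered
Mahler's question: a nonrational real-analytic function takes some Liouville
number to a number of irrationality exponent at most $100$. In
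\cite{MarquesII} he determined which real rational functions have Maillet's
property.

For matrices, Schleischitz~\cite{Schleischitz} considered the maps obtained
by substituting a square matrix into a scalar analytic function. Using the
work of Kleinbock and Margulis~\cite{KM}, he showed that in size at least two
only certain M\"obius functions have Maillet's property. This leaves open the
case of a general analytic map, where rationality is no longer the right
conclusion. For example, the transcendental map
\begin{equation}\label{eq:example}
F:\R\to M_{1,2},\qquad F(x)=(e^x,\ xe^x),
\end{equation}
has the weak Maillet property, because $pe^x-qxe^x$ is small when $qx-p$ is.

\subsection*{Main results}

In Maillet's proof and in \eqref{eq:example}, a polynomial formula turns each
good approximation to $A$ into a good approximation to $F(A)$. Our main
theorem says that such a formula is always present. We say that $F$ is
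\emph{defined over $\Q$} if its Taylor coefficients at some rational point of
its domain are rational.

\begin{theorem}\label{thm:main}
Let $U\subseteq M_{m,n}$ be nonempty, open, and connected, and let
$F:U\to M_{r,s}$ be real-analytic. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a nonzero homogeneous polynomial map $W:\R^{n+m}\to\R^{s+r}$
such that $W(\Gamma(A))\subseteq\Gamma(F(A))$ for every $A\in U$.
\item The Liouville matrices $A$ with $\omega(F(A))\leq s$ are dense in $U$.
\end{enumerate}
In particular, the weak Maillet property implies \textup{(a)}. If $F$ is
defined over $\Q$, it is equivalent to \textup{(a)}.
\end{theorem}

For $n=s=1$, write $W(1,x)=(W_0(x),\dots,W_r(x))$. Then (a) says that
$W_0\neq0$ and $F=(W_1/W_0,\dots,W_r/W_0)$. This answers Mahler's question in
several variables.

\begin{corollary}
A real-analytic map from a connected open subset of $\R^m$ to $\R^r$ that
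sends Liouville vectors to Liouville vectors is rational.
\end{corollary}

Theorem~\ref{thm:main} follows from an exact formula. Put
$\Phi_A(q,p):=F(A)q-p$. Given polynomial maps
$W_1,\dots,W_h:\R^{n+m}\to\R^{s+r}$, with $h\geq1$, that are linearly
independent over the field of rational functions, let
\[
\rho(W_1,\dots,W_h):=\max_{A\in U,\ v\in\Gamma(A)}
\operatorname{rank}\bigl(\Phi_AW_1(v),\dots,\Phi_AW_h(v)\bigr).
\]
Taking the maximum over all such families, with $h/0=\infty$, define
\begin{equation}\label{eq:omegastar}
\omega_*(F):=\max\ \frac{h}{\rho(W_1,\dots,W_h)}-1.
\end{equation}

\begin{theorem}\label{thm:exponent}
Let $F$ be as in Theorem~\ref{thm:main}. The Liouville matrices $A$ with
$\omega(F(A))\leq\omega_*(F)$ are dense in $U$. If $F$ is defined over $\Q$,
then
\[
\min\{\omega(F(A)):A\in U\text{ Liouville}\}=\omega_*(F).
\]
\end{theorem}

Formula \eqref{eq:omegastar} is modelled on that of Aka, Breuillard,
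Rosenzweig, and de Saxc\'e~\cite{ABRS} for the exponent at almost every point
of a manifold of matrices. There the $W_j$ are constant vectors. The two
values can differ: the transpose of \eqref{eq:example} has exponent $1/2$
almost everywhere, whereas its least exponent at a Liouville number is $1$.

Our last result concerns regularity. The smooth diffeomorphisms of
\cite{MarquesSmooth} have no counterpart once there are two columns.

\begin{theorem}\label{thm:diffeo}
Let $n\geq2$, let $U\subseteq M_{m,n}$ be nonempty, open, and connected, and
let $F:U\to M_{m,n}$ be a local diffeomorphism with locally H\"older
derivative.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F$ has the weak Maillet property, then there is
$g\in\GL_{n+m}(\R)$ such that $\Gamma(F(A))=g\Gamma(A)$ for every $A\in U$.
\item $F$ has Maillet's property if and only if this identity holds with some
$g\in\GL_{n+m}(\Q)$.
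\end{enumerate}
For $m=1$, assertion \textup{(i)} fails for $C^1$ diffeomorphisms.
\end{theorem}

\subsection*{The lifting principle}

To construct the matrices in Theorem~\ref{thm:exponent}, one needs rational
points of denominator $Q$ whose images have no unusually good approximation
of height up to $Q^\kappa$, for arbitrarily large $\kappa$. The estimate of
Kleinbock and Margulis bounds the measure of the set where such approximations
exist. But that set lives at scales far below $1/Q$, so its measure says
nothing about how many of the rational points it contains.

We therefore attach to an approximation $w$ at the point $a/Q$ the functional
$P\mapsto P(a/Q)w$ on polynomials of large fixed degree. These functionals lie
in a lattice of higher rank. If many neighbouring rational points are
exceptional, that lattice has a short vector at every \emph{real} point
nearby, and the measure estimate applies. Its hypothesis reduces to a rank
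inequality over the field of rational functions, which is where
\eqref{eq:omegastar} comes from.

The alternative between points that lie on a hypersurface and points that
impose independent conditions is that of Bombieri and Pila~\cite{BP}. It was
brought to Mahler's problem in \cite{MarquesI}, and we take from that paper
the plan of counting exceptional rational points and then nesting balls around
the others. Lattices built from first derivatives were used by
Beresnevich~\cite{Beresnevich} to study rational points near manifolds. Our
proofs do not use the results of \cite{MarquesI,MarquesII}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and recalls the non-divergence
estimate. Section~\ref{sec:jets} introduces the lattices of jets, and
Section~\ref{sec:rational} uses them to prove non-divergence at rational
points. Theorems~\ref{thm:main} and~\ref{thm:exponent} are proved in
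Section~\ref{sec:construction}, and Theorem~\ref{thm:diffeo} in
Section~\ref{sec:diffeo}. Section~\ref{sec:concluding} describes what remains
open.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the maximum norm of a vector or matrix and for the
length of a multi-index. Balls are open and Euclidean. It follows directly
from the definition that $\omega(A)=\infty$ if and only if, for every
$j\geq1$, there are integer vectors $q\neq0$ and $p$ with
\begin{equation}\label{eq:infinite}
|Aq-p|<(2|q|)^{-j}.
\end{equation}
Thus $\{\omega=\infty\}$ is a $G_\delta$ set containing the resonant matrices.
By Baire's theorem, the Liouville matrices are dense.

For a nonzero discrete subgroup $\Delta\subset\R^J$, let $\lambda(\Delta)$ be
the least norm of a nonzero element. Let $\norm{\Delta}$ be the largest
absolute value of a maximal minor of a basis of $\Delta$. Minkowski's theorem
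gives
\begin{equation}\label{eq:minkowski}
\lambda(\Delta)\ll_J\norm{\Delta}^{1/\operatorname{rank}\Delta}.
\end{equation}
A continuous function $\psi$ is \emph{$(C,\nu)$-good} on an open set if, for
every ball $B$ in that set and every $\eta>0$,
\[
\vol\{z\in B:|\psi(z)|<\eta\}\leq C\Bigl(\frac{\eta}{\sup_B|\psi|}\Bigr)^{\nu}\vol B.
\]
We use two results of Kleinbock and Margulis.

\begin{lemma}[{\cite[Lemma~3.1 and Proposition~3.4]{KM}}]\label{lem:good}
Let $\mathcal F$ be a finite-dimensional space of real-analytic functions near
a point. There are $C,\nu>0$ and a neighbourhood of the point on which
$\max_i|f_i|$ is $(C,\nu)$-good for every finite family $(f_i)$ in
$\mathcal F$.
\end{lemma}

\begin{theorem}[Quantitative non-divergence {\cite[Theorem~5.2]{KM}}]\label{thm:KM}
Let $B$ be a ball, let $3^JB$ be its concentric dilate, let
$g:3^JB\to\GL_J(\R)$ be continuous, and let $0<\eta_0\leq1/J$. Suppose that,
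for every nonzero subgroup $\Delta\subseteq\Z^J$, the function
$z\mapsto\norm{g(z)\Delta}$ is $(C,\nu)$-good on $3^JB$ and has supremum at
least $\eta_0$ on $B$. Then, for every $\eta>0$,
\[
\vol\{z\in B:\lambda(g(z)\Z^J)<\eta\}\ll(\eta/\eta_0)^\nu\vol B,
\]
with a constant depending only on $C$, $J$, and the dimension of $B$.
\end{theorem}

Until the end of Section~\ref{sec:construction}, $F$ is as in
Theorem~\ref{thm:main}. Put
\[
N=r+s,\qquad k=n+m,\qquad l=m(n-1).
\]
We need coordinates on the pairs $(A,v)$ with $v\in\Gamma(A)$. For
$x=(x_1,x',x'')\in\R\times\R^{n-1}\times\R^m$ with $x_1>0$ and
$y\in M_{m,n-1}$, put $z=(x,y)$ and
\[
A(z):=\Bigl(\frac{x''-yx'}{x_1}\ \Big|\ y\Bigr)\in M_{m,n}.
\]
This is the unique matrix whose last $n-1$ columns form $y$ and whose graph
contains $x$. When $n=1$, the variable $y$ is absent. The open set
\[
\Omega:=\{z\in\R^{k+l}:x_1>0,\ A(z)\in U\}
\]
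is analytically diffeomorphic to the product of $U$ and a half-space of
$\R^n$, through $z\mapsto(A(z),(x_1,x'))$. In particular, it is connected. We
write $F(z)$ for $F(A(z))$.

Let $\mathcal M\supset\R(x)$ be the fraction field of the ring of
real-analytic functions on $\Omega$. Let $\Phi:\mathcal M^N\to\mathcal M^r$ be
the map $(q,p)\mapsto Fq-p$. For an $\R(x)$-subspace $T\subseteq\R(x)^N$, let
$\rho(T)$ be the dimension of the $\mathcal M$-span of $\Phi(T)$. By the
identity theorem on $U\times\R^n$, this equals $\rho(W_1,\dots,W_h)$ for any
polynomial basis of $T$. Hence
\begin{equation}\label{eq:delta}
\delta:=\min_{T\neq0}\frac{\rho(T)}{\dim T}=\frac1{1+\omega_*(F)}.
\end{equation}

\section{Lattices of jets}\label{sec:jets}

\subsection*{The lattice}

Fix $d\geq0$. Let $\mathcal P$ be the space of real polynomials of degree at
most $d$ in $X=(X_1,\dots,X_k)$, and put
\[
D=\dim\mathcal P,\qquad V=\operatorname{Hom}(\mathcal P,\R^N).
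\]
We identify $V$ with $\R^{ND}$ by the coordinates $\varphi(X^\alpha)$,
$|\alpha|\leq d$. For an integer $Q\geq1$, define the lattice
\[
\Lambda_Q:=\{\varphi\in V:Q^{|\alpha|}\varphi(X^\alpha)\in\Z^N
\text{ for }|\alpha|\leq d\}.
\]
For $z=(x,y)\in\Omega$, let $F_\beta(z)=\partial_x^\beta F(z)/\beta!$, and
write
\[
\varphi\bigl((X-x)^\alpha\bigr)=(q_\alpha,p_\alpha)\in\R^s\times\R^r,
\qquad
E_\alpha:=\sum_{|\beta|\leq d-|\alpha|}F_\beta(z)q_{\alpha+\beta}-p_\alpha.
\]
The components of $q_\alpha$ and of $E_\alpha$ are linear forms in $\varphi$
that depend analytically on $z$. We call them the \emph{horizontal} and the
\emph{vertical jet forms of order $|\alpha|$}, respectively. For each $z$, the
$ND$ jet forms are a basis of the dual of $V$. For $t\geq0$, define an
isomorphism $V\to\R^{ND}$ by
\begin{equation}\label{eq:g}
g_{Q,t}(z)\varphi:=e^{-\delta t}
\bigl(Q^{|\alpha|}q_\alpha,\ e^tQ^{|\alpha|}E_\alpha\bigr)_{|\alpha|\leq d}.
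\end{equation}

All maximal minors of $g_{Q,t}(z)\Delta$, for $\Delta\subseteq\Lambda_Q$, are
linear combinations of minors of $g_{1,0}(z)$. By Lemma~\ref{lem:good}, each
point of $\Omega$ therefore has a neighbourhood on which the functions
$\norm{g_{Q,t}(z)\Delta}$ are $(C,\nu)$-good, uniformly in $Q$, $t$, and
$\Delta$. The rest of this section verifies the other hypothesis of
Theorem~\ref{thm:KM} with the same uniformity.

\subsection*{A nonvanishing minor}

We first extend \eqref{eq:delta} to direct sums.

\begin{lemma}[Rank in direct sums]\label{lem:rank}
Let $T$ be an $\R(x)$-subspace of $(\R(x)^N)^b$. Then the $\mathcal M$-span of
$(\Phi\oplus\dots\oplus\Phi)(T)$ has dimension at least $\delta\dim T$.
\end{lemma}

\begin{proof}
Let $T_j\subseteq\R(x)^N$ consist of the $j$th blocks of those elements of $T$
whose first $j-1$ blocks vanish. Lifting bases of the $T_j$ gives a basis of
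$T$. In this basis $\Phi\oplus\dots\oplus\Phi$ is block triangular, so its
rank is at least $\sum_j\rho(T_j)\geq\delta\sum_j\dim T_j=\delta\dim T$.
\end{proof}

For a real subspace $S\subseteq V$, put
\[
S_i:=\{\varphi\in S:\varphi(X^\alpha)=0\text{ for }|\alpha|<i\},
\qquad
\wt(S):=\sum_{i=1}^d\dim S_i.
\]
The weight will measure the power of $Q$ lost in the denominators of
$\Lambda_Q$. The next lemma recovers it from the factors $Q^{|\alpha|}$ in
\eqref{eq:g}.

\begin{lemma}[Choice of jet forms]\label{lem:minor}
Let $S\subseteq V$ be a real subspace of dimension $h\geq1$. There are $h$ jet
forms such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item their determinant on $S$ is not identically zero in $z$;
\item at least $\delta h$ of them are vertical;
\item the sum of their orders is at least $\wt(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $x$ as a vector of indeterminates and filter $S\otimes\R(x)$ by
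\[
S^i:=\{\varphi\in S\otimes\R(x):(q_\alpha,p_\alpha)=0\text{ for }|\alpha|>i\}
\qquad(-1\leq i\leq d).
\]
Thus $S^{-1}=0$ and $S^d=S\otimes\R(x)$. The map
$\varphi\mapsto(q_\alpha,p_\alpha)_{|\alpha|=i}$ identifies $S^i/S^{i-1}$ with
a subspace $T^i$ of a direct sum of copies of $\R(x)^N$.

On $S^i$, the jet forms of order greater than $i$ vanish, and those of order
$i$ reduce to the components of $q_\alpha$ and $\Phi(q_\alpha,p_\alpha)$. The
forms of order $i$ therefore span the dual of $T^i\otimes\mathcal M$. By
Lemma~\ref{lem:rank}, they contain a basis of this dual with at least
$\delta\dim T^i$ vertical members. Take the union of these bases for
$0\leq i\leq d$. Its matrix in a basis adapted to the filtration is block
triangular, with diagonal blocks invertible over $\mathcal M$. This gives (i)
and (ii).

The sum of the orders is
\[
\sum_{i=0}^d i\dim T^i=\sum_{i=1}^d\bigl(h-\dim S^{i-1}\bigr).
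\]
An element of $S^{i-1}\cap(S_i\otimes\R(x))$ annihilates $(X-x)^\alpha$ both
for $|\alpha|\geq i$ and for $|\alpha|<i$, and so is zero. Hence
$h-\dim S^{i-1}\geq\dim S_i$, which proves (iii).
\end{proof}

\begin{proposition}[Uniform lower bound]\label{prop:lower}
For every $d\geq0$ and every ball $B$ with $\overline B\subset\Omega$, there
is $c>0$ such that
\[
\sup_{z\in B}\norm{g_{Q,t}(z)\Delta}\geq c
\]
for all $Q\geq1$, all $t\geq0$, and all nonzero subgroups
$\Delta\subseteq\Lambda_Q$.
\end{proposition}

\begin{proof}
Let $S$ be the real span of $\Delta$, and put $h=\dim S$ and $b=\wt(S)$. Only
finitely many pairs $(h,b)$ occur, so we may fix one.

For each $i$, choose $\dim S_i-\dim S_{i+1}$ components of the vectors
$\varphi(X^\alpha)$, $|\alpha|=i$, that are independent on $S_i/S_{i+1}$.
Together these coordinates are independent on $S$, and the sum of their values
of $|\alpha|$ is $b$. The corresponding minor of a basis of $\Delta$ is a
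nonzero element of $Q^{-b}\Z$. Therefore
\begin{equation}\label{eq:integrality}
\norm{\Delta}\geq Q^{-b}.
\end{equation}

Let $\mathcal S$ be the set of decomposable vectors of norm one in
$\bigwedge^hV$ whose associated subspace has weight at least $b$. Each
$\dim S_i$ is upper semicontinuous in $S$, so $\mathcal S$ is compact. Call a
set $I$ of $h$ jet forms \emph{admissible} if it has at least $\delta h$
vertical members and total order at least $b$. Write $\det_I(z,\sigma)$ for
the value of their exterior product on $\sigma\in\bigwedge^hV$. The continuous
function
\[
\sigma\longmapsto\max_{I\text{ admissible}}\ \sup_{z\in B}|{\det}_I(z,\sigma)|
\]
is positive on $\mathcal S$, by Lemma~\ref{lem:minor} and the identity
theorem. Let $c>0$ be its minimum.

The exterior product of a basis of $\Delta$ is $\norm{\Delta}\sigma$ for some
$\sigma\in\mathcal S$. For admissible $I$, formulas \eqref{eq:g} and
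\eqref{eq:integrality} show that the $I$-minor of $g_{Q,t}(z)\Delta$ has
absolute value at least
\[
Q^b\norm{\Delta}\,|{\det}_I(z,\sigma)|\geq|{\det}_I(z,\sigma)|.
\]
The proposition follows.
\end{proof}

\section{Non-divergence at rational points}\label{sec:rational}

For $d=0$, the lattice $\Lambda_Q$ is $\Z^N$, and \eqref{eq:g} becomes
\[
g_t(z)(q,p)=e^{-\delta t}\bigl(q,\ e^t(F(z)q-p)\bigr).
\]
Put
\[
\ell(z,t):=-\log\lambda\bigl(g_t(z)\Z^N\bigr).
\]
From now on $t$ is a positive integer. We shall use the following form of the
Dani correspondence:
\begin{equation}\label{eq:dani}
\limsup_{t\to\infty}\frac{\ell(z,t)}t\leq0
\quad\Longrightarrow\quad
\omega(F(z))\leq\omega_*(F).
\end{equation}
Indeed, if $|F(z)q-p|<|q|^{-\omega}$ and $t=\lfloor(1+\omega)\log|q|\rfloor$,
then $\ell(z,t)\geq\delta t-\log|q|$. Infinitely many such solutions force
$\delta\leq1/(1+\omega)$, that is, $\omega\leq\omega_*(F)$.

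For $z=(x,y)$, let $z_Q:=(\lfloor Qx\rfloor/Q,\,y)$, with integer parts taken
coordinatewise. The next theorem is the main step of the paper. Its point is
that $\kappa$ is arbitrary.

\begin{theorem}[Non-divergence at rational points]\label{thm:rounding}
Let $K\subset\Omega$ be compact, let $\eps>0$, and let $\kappa\geq1$. There is
$\gamma>0$ such that, as $Q\to\infty$, all $z\in K$ outside a set of measure
$O(Q^{-\gamma})$ satisfy
\[
\ell(z_Q,t)\leq\eps t
\qquad\text{for all }t\text{ with }\tfrac12\log Q\leq t\leq\kappa\log Q.
\]
\end{theorem}

\begin{proof}
Put $u=\lceil2\kappa\rceil$. Since $D=\binom{d+k}k$ is a polynomial in $d$, we
can choose $d>u$ such that
\begin{equation}\label{eq:d}
r\cdot\#\{\alpha:d-u<|\alpha|\leq d\}\leq\eps D/4.
\end{equation}
By compactness, we may replace $K$ by a ball $B$ such that $3^{ND}B$ has
closure in $\Omega$ and all the functions $\norm{g_{Q,t}(z)\Delta}$ are
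$(C,\nu)$-good on $3^{ND}B$. Fix a large $Q$ and an integer $t$ in the stated
range. Implied constants below are independent of $Q$, $t$, and $z$. By
Proposition~\ref{prop:lower} and Theorem~\ref{thm:KM}, the set
\[
\mathcal E:=\{z\in B:\lambda(g_{Q,t}(z)\Lambda_Q)<e^{-\eps t/2}\}
\]
satisfies
\begin{equation}\label{eq:E}
\vol\mathcal E\ll e^{-\nu\eps t/2}\leq Q^{-\nu\eps/4}.
\end{equation}

Let $\theta=\min\{1/3,\eps/(16d)\}$ and $M=\lceil Q^\theta\rceil$. Then
$M\leq Q^{1/2}$ and $M^d\ll e^{\eps t/8}$. Partition $\Z^k$ into cubes of
$M^k$ points. Fix $y$, and consider only the cubes that contain
$\lfloor Qx\rfloor$ for some $(x,y)\in B$. There are $O((Q/M)^k)$ of them, and
$(a/Q,y)\in3B$ for each of their points $a$. Call $a$ \emph{bad} if
$\ell((a/Q,y),t)>\eps t$. Call a cube \emph{rich} if no nonzero element of
$\mathcal P$ vanishes at all its bad points.

We claim that
\begin{equation}\label{eq:claim}
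z=(x,y)\in B\text{ and }\lfloor Qx\rfloor\text{ lies in a rich cube}
\quad\Longrightarrow\quad z\in\mathcal E.
\end{equation}
Let $a$ be a bad point of that cube. There is a nonzero $w=(q,p)\in\Z^N$ with
\[
|q|<e^{(\delta-\eps)t},\qquad e^t|F(a/Q,y)q-p|<e^{(\delta-\eps)t}.
\]
Define $\varphi_a\in\Lambda_Q$ by $\varphi_a(P)=P(a/Q)w$. Put $j=a-Qx$, so
that $|j|\leq M$. The jet forms at $z$ take on $\varphi_a$ the values given by
\[
Q^{|\alpha|}q_\alpha=j^\alpha q,
\qquad
Q^{|\alpha|}E_\alpha
=j^\alpha\Bigl(\sum_{|\beta|\leq d-|\alpha|}F_\beta(z)(j/Q)^\beta q-p\Bigr).
\]
By Taylor's theorem, the matrix $\sum_\beta F_\beta(z)(j/Q)^\beta$ here differs
from $F(a/Q,y)$ by $O((M/Q)^{d-|\alpha|+1})$. If $|\alpha|\leq d-u$, this
error is $O(Q^{-\kappa})$, and hence $O(e^{-t})$. Thus every coordinate of
$g_{Q,t}(z)\varphi_a$ is $O(M^de^{-\eps t})$, except for the vertical
coordinates of order greater than $d-u$. These are $O(e^tM^de^{-\eps t})$, and
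by \eqref{eq:d} there are at most $\eps D/4$ of them.

Since the cube is rich, it contains $D$ bad points $a$ for which the
evaluations at $a/Q$ are linearly independent on $\mathcal P$. The
corresponding $\varphi_a$ generate a subgroup $\Delta\subseteq\Lambda_Q$ of
rank $D$. Expanding its minors gives
\[
\norm{g_{Q,t}(z)\Delta}\ll\bigl(M^de^{-\eps t}\bigr)^De^{\eps Dt/4}
\ll e^{-5\eps Dt/8}.
\]
By \eqref{eq:minkowski}, $\lambda(g_{Q,t}(z)\Lambda_Q)\ll e^{-5\eps t/8}$.
For large $Q$, this proves \eqref{eq:claim}.

A nonzero polynomial of degree at most $d$ vanishes at no more than
$dM^{k-1}$ points of a cube. So the cubes that are not rich contain
$O(Q^k/M)$ bad points in all. Each bad point accounts for a set of $x$ of
measure $Q^{-k}$. Integrating over $y$ and using \eqref{eq:E} and
\eqref{eq:claim}, we obtain
\[
\vol\{z\in B:\ell(z_Q,t)>\eps t\}\ll Q^{-\nu\eps/4}+Q^{-\theta}.
\]
Summing over the $O(\log Q)$ values of $t$ completes the proof.
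\end{proof}

\section{Construction of the Liouville matrix}\label{sec:construction}

\subsection*{The upper bound}

We alternate between two steps. Theorem~\ref{thm:rounding} passes from a set
of positive measure to a point with rational $x$-coordinate. Then
Theorem~\ref{thm:KM} recovers a set of positive measure very close to that
point.

\begin{proposition}\label{prop:upper}
Every nonempty open set $U'\subseteq U$ contains a Liouville matrix $A$ with
$\omega(F(A))\leq\omega_*(F)$.
\end{proposition}

\begin{proof}
Choose a ball $B_0$ with $\overline{B_0}\subset\Omega$ and $A(B_0)\subset U'$,
on which all the functions $\norm{g_t(z)\Delta}$ are $(C,\nu)$-good. Since $F$
is Lipschitz on $B_0$, we have
$|g_t(z')w|\leq(1+O(e^t|z-z'|))|g_t(z)w|$ there. Hence
\begin{equation}\label{eq:lipschitz}
|\ell(z,t)-\ell(z',t)|\ll e^t|z-z'|\qquad(z,z'\in B_0).
\end{equation}
Let $B\subseteq B_0$ be a ball of radius $\varrho$. Apply the definition of a
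good function on $B_0$, with $\eta$ twice the supremum on $B$. Together with
Proposition~\ref{prop:lower} for $d=0$, this gives
\begin{equation}\label{eq:doubling}
\sup_{z\in B}\norm{g_t(z)\Delta}\gg\varrho^{(k+l)/\nu},
\end{equation}
uniformly in $B$, $t$, and $\Delta$.

Enumerate the nonzero vectors of $\Z^{n+m}$ as $v_1,v_2,\dots$, and put
$Z_i=\{z\in\Omega:v_i\in\Gamma(A(z))\}$. Each $Z_i$ is closed in $\Omega$ and
has measure zero. We construct balls $B_i$, compact sets
$K_i\subset B_i\setminus Z_i$ of positive measure, and integers
$t_1<t_2<\cdots$ such that, for every $i\geq1$,
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.1em]
\item $\ell(z,t)\leq t/i$ for $z\in K_i$ and $t\geq t_i$;
\item $\ell(z,t)\leq t/i+1$ for $z\in B_{i+1}$ and $t_i\leq t<t_{i+1}$;
\item $\overline{B_{i+1}}\subset B_i\setminus Z_i$;
\item $B_{i+1}$ has centre $(a_i/Q_i,y_i)$ and radius $Q_i^{-i-1}$, where
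$a_i\in\Z^k$ and $Q_i>i$ is an integer.
\end{enumerate}

Take any $B_1$ with $3^NB_1\subset B_0$. By \eqref{eq:doubling} and
Theorem~\ref{thm:KM}, the set of $z\in B_1$ with $\ell(z,t)>t$ has measure
$O(e^{-\nu t})$. For large $t_1$, we can therefore choose $K_1$ satisfying
(A1).

Suppose that $B_i$, $K_i$, and $t_i$ have been chosen. Put
\[
\eps=\frac1{(N+1)(i+1)},
\qquad
\kappa=1+\frac{(i+1)(k+l)}{\nu\eps}.
\]
For every large $Q$, Theorem~\ref{thm:rounding} provides $z^*\in K_i$ with
\begin{equation}\label{eq:centre}
\ell(z^*_Q,t)\leq\eps t\qquad(\tfrac12\log Q\leq t\leq\kappa\log Q).
\end{equation}
Let $B_{i+1}$ have centre $z^*_Q$ and radius $Q^{-i-1}$, and put $Q_i=Q$ and
$t_{i+1}=\lceil\frac12\log Q\rceil$. All points of $3^NB_{i+1}$ lie within
$O(1/Q)$ of $z^*$. For large $Q$, we thus have $3^NB_{i+1}\subset B_0$,
$t_{i+1}>t_i$, (A3), and (A4). If $t<t_{i+1}$, then $e^t/Q\leq Q^{-1/2}$, so
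(A2) follows from (A1) and \eqref{eq:lipschitz}.

To find $K_{i+1}$, observe that
\[
\sup_{z\in B_{i+1}}\norm{g_t(z)\Delta}\gg e^{-N\eps t}
\qquad(t\geq t_{i+1},\ 0\neq\Delta\subseteq\Z^N),
\]
with a constant independent of $Q$. For $t\leq\kappa\log Q$, this follows from
\eqref{eq:centre} and \eqref{eq:minkowski} at the centre of the ball. For
$t>\kappa\log Q$, it follows from \eqref{eq:doubling} and the choice of
$\kappa$. Theorem~\ref{thm:KM} now gives
\[
\vol\{z\in B_{i+1}:\ell(z,t)>(N+1)\eps t\}\ll e^{-\nu\eps t}\vol B_{i+1}.
\]
For large $Q$, the sum of these measures over $t\geq t_{i+1}$ is less than
$\vol B_{i+1}$. Since $(N+1)\eps=1/(i+1)$, there is a compact set
$K_{i+1}\subset B_{i+1}\setminus Z_{i+1}$ of positive measure satisfying (A1).
This completes the induction.

Let $z$ be the common point of the $B_i$, and put $A=A(z)\in U'$. By (A2) and
\eqref{eq:dani}, $\omega(F(A))\leq\omega_*(F)$. By (A3), $A$ is not resonant.
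Finally, the nonzero integer vector $a_i=(q_i,p_i)$ lies in the graph of
$A(a_i/Q_i,y_i)$. Hence (A4) gives
\[
0<|q_i|\ll Q_i,\qquad|Aq_i-p_i|\ll Q_i^{-i},
\]
with constants independent of $i$. Thus $\omega(A)=\infty$, and $A$ is
Liouville.
\end{proof}

\subsection*{The lower bound}

The converse is Maillet's argument, applied to subspaces instead of vectors.

\begin{proposition}\label{prop:converse}
If $F$ is defined over $\Q$, then $\omega(F(A))\geq\omega_*(F)$ for every
Liouville matrix $A\in U$.
\end{proposition}

\begin{proof}
We first show that the minimum in \eqref{eq:delta} is attained by a subspace
defined over $\Q(x)$. The map $F(z)$ has rational Taylor coefficients at some
rational $z_0\in\Omega$. Define $\rho(T)$ for subspaces $T\subseteq\C(x)^N$ by
computing ranks over the fraction field of $\C[[z-z_0]]$. Let
$\delta'\leq\delta$ be the minimum of $\rho(T)/\dim T$ over the nonzero ones.
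The function $f(T)=\rho(T)-\delta'\dim T$ is nonnegative and satisfies
\[
f(T+T')+f(T\cap T')\leq f(T)+f(T').
\]
So there is a largest subspace $T_0\neq0$ with $f(T_0)=0$. Field automorphisms
of $\C$, acting on coefficients, preserve $f$ and hence $T_0$. They fix its
reduced echelon basis, which therefore has entries in $\Q(x)$. It follows that
$\delta'=\delta$.

Choose a basis $W_1,\dots,W_h$ of $T_0$ with entries in $\Z[x]$, and put
$\rho=\rho(T_0)$ and $\Pi=W_1\wedge\dots\wedge W_h$. Let $b=\deg\Pi$. Fix
$u\in\Z^k$ at which the homogeneous part of $\Pi$ of degree $b$ is nonzero.

Let $A\in U$ be Liouville, and fix $0<\omega<\omega_*(F)$ and a large $j$.
There are integer vectors $v=(q,p)$ with $|q|$ arbitrarily large and
$|Aq-p|<|q|^{-j}$. For each of them, choose $A'\in U$ with $v\in\Gamma(A')$
and $|A-A'|<|q|^{-j}$. The polynomial $\tau\mapsto\Pi(v+\tau u)$ is nonzero.
Its lowest nonzero coefficient is a decomposable integer vector of norm
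$O(|q|^b)$. This vector represents the limit $S$, as $\tau\to0$, of the spaces
$S_\tau$ spanned by the $W_i(v+\tau u)$. Thus $S$ is a rational subspace of
dimension $h$, and $S\cap\Z^N$ has covolume $O(|q|^b)$.

There are matrices $A_\tau\to A'$ with $v+\tau u\in\Gamma(A_\tau)$, and
$\Phi_{A_\tau}$ has rank at most $\rho$ on $S_\tau$. In the limit,
$\Phi_{A'}$ vanishes on a subspace $S'\subseteq S$ of dimension $h-\rho$.
Consider the product of the ball of radius $H$ in $S'$ and the ball of radius
$H^{-\omega}$ in its orthogonal complement in $S$. Its volume is
$\gg H^{h-\rho-\rho\omega}$, and this exponent is positive. Take $H=|q|^c$,
where $c(h-\rho-\rho\omega)=b+1$. For large $|q|$, Minkowski's theorem gives a
nonzero $w\in\Z^N$ in this body. Then $|w|\ll H$ and
\[
|\Phi_Aw|\ll H^{-\omega}+H|A-A'|\ll H^{-\omega},
\]
provided that $j\geq c(1+\omega)$. For large $H$ this is less than $1$, so the
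first $s$ coordinates of $w$ are not all zero. As $|q|\to\infty$, either
infinitely many distinct $w$ occur or $F(A)$ is resonant. In both cases
$\omega(F(A))\geq\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Combine Propositions~\ref{prop:upper} and~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition, $\omega_*(F)=\infty$ exactly when some nonzero polynomial map
sends each $\Gamma(A)$ into $\Gamma(F(A))$. Since these graphs are linear
spaces, its homogeneous components then do the same. So (a) is equivalent to
$\omega_*(F)=\infty$.

If (a) fails, then $\rho(T)\geq1$ for every $T\neq0$. Also
$\dim T-\rho(T)\leq\dim\ker\Phi=s$. Hence $\omega_*(F)\leq s$, and
Theorem~\ref{thm:exponent} gives (b). If $F$ is defined over $\Q$ and (a)
holds, Proposition~\ref{prop:converse} gives the weak Maillet property.
\end{proof}

\section{Diffeomorphisms with Maillet's property}\label{sec:diffeo}

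Throughout this section $n\geq2$. For $v=(q,p)\in\R^{n+m}$ with $q\neq0$, put
\[
\Sigma_v:=\{A\in M_{m,n}:v\in\Gamma(A)\},
\]
an affine space of dimension $l=m(n-1)\geq1$. We use the following
observation several times.
\begin{itemize}
\item[$(*)$] If $w\in\Gamma(A)$ for all $A$ in a nonempty relatively open
subset of $\Sigma_{v_1}\cap\dots\cap\Sigma_{v_j}$, then $w$ lies in the span
of $v_1,\dots,v_j$.
\end{itemize}
Otherwise the first block of $w$ would be independent of the first blocks of
the $v_i$. We could then perturb $A$ by a matrix that annihilates the latter
but not the former.

We also need the local form of the fundamental theorem of projective geometry.

\begin{theorem}[Shiffman {\cite[Theorem~3]{Shiffman}}]\label{thm:projective}
Let $\mathcal V\subseteq\PP^J(\R)$, $J\geq2$, be connected and open, and let
$\mathcal R$ be an open set of projective lines meeting $\mathcal V$ whose
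union contains $\mathcal V$. Let $f:\mathcal V\to\PP^J(\R)$ be continuous and
injective. If $f(R\cap\mathcal V)$ lies in a line for every
$R\in\mathcal R$, then $f$ is the restriction of a projective transformation.
\end{theorem}

The H\"older hypothesis enters only through the next lemma.

\begin{lemma}[Flatness]\label{lem:flat}
Let $O\subseteq\R^l$ be connected and open, and let $G:O\to M_{m,n}$ be an
immersion with locally H\"older derivative. Suppose that $\omega(G(y))=\infty$
for all $y$ outside a countable union of proper affine subspaces. Then
$G(O)\subseteq\Sigma_w$ for some $w$.
\end{lemma}

\begin{proof}
We first work on a closed cube $O'\subset O$ on which $DG$ is H\"older of
exponent $\sigma>0$. Fix a large $j$. For integer vectors $q\neq0$ and $p$,
put $f(y)=G(y)q-p$, $\eta=|q|^{-j^2}$, and
\[
Y_j(q,p):=\{y\in O':|f(y)|\leq\eta,\ |Df(y)|\geq|q|^{-j}\}.
\]
This set is empty unless $|p|\ll|q|$. Divide $O'$ into cubes of side
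$\varrho\asymp|q|^{-(j+1)/\sigma}$, so small that $Df$ varies by at most
$|q|^{-j}/2$ on each. On a cube meeting $Y_j(q,p)$, one partial derivative of
one component of $f$ has absolute value at least $|q|^{-j}/2$ throughout. Cut
the cube into columns of width $\eta$ in that direction. Since $f$ has
Lipschitz constant $O(|q|)$, the part of $Y_j(q,p)$ in a column has length
$O(|q|^{j+1}\eta)$. Thus, for large $|q|$, the set $Y_j(q,p)$ is covered by
\[
\ll\varrho^{-l}(\varrho/\eta)^{l-1}|q|^{j+1}\ll|q|^{O(j)}\eta^{1-l}
\]
cubes of side $\eta$. Summing over $(q,p)$ shows that the set $Y_j$ of points
lying in infinitely many $Y_j(q,p)$ has Hausdorff dimension at most
$l-1+O(1/j)$. Let $Y$ be the union of $\limsup_jY_j$ and the exceptional
affine subspaces. Then $\dim_{\mathrm H}Y\leq l-1$.

Let $y\in O'\setminus Y$, and let $\mathcal T_y\subset M_{m,n}$ be the image
of $DG(y)$. For every large $j$, there are infinitely many $q\in\Z^n$ with
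\begin{equation}\label{eq:tangent}
|Xq|\ll|X|\,|q|^{-j}\qquad\text{for all }X\in\mathcal T_y.
\end{equation}
A limit of the lines $\R q$ is a line $L(y)$ annihilated by $\mathcal T_y$.
Comparing dimensions gives
\begin{equation}\label{eq:T}
\mathcal T_y=\{X\in M_{m,n}:XL(y)=0\}.
\end{equation}
Now \eqref{eq:tangent} says that $\operatorname{dist}(q,L(y))\ll|q|^{-j}$. So
$L(y)$ belongs to the set $\mathcal N\subset\PP^{n-1}(\R)$ of lines with
infinitely many such approximations for every $j$. The obvious covering shows
that $\dim_{\mathrm H}\mathcal N=0$.

The spaces of the form \eqref{eq:T} make up an embedded copy of
$\PP^{n-1}(\R)$ in a Grassmannian, and $O'\setminus Y$ is dense in $O'$. Hence
\eqref{eq:T} defines a H\"older map $L$ on all of $O'$. Since
$\dim_{\mathrm H}Y\leq l-1$, almost every segment in $O'$ parallel to a given
axis meets $Y$ in a set of dimension zero \cite[Theorem~7.7]{Mattila}. The
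image of such a segment under $L$ lies in the union of $\mathcal N$ and a
H\"older image of a set of dimension zero. It is connected and has dimension
zero, so it is a point. By continuity, $L$ is constant on every axis-parallel
segment, and hence on $O'$.

Since $O$ is connected, $L$ is a fixed line $\R q_0$ on all of $O$. By
\eqref{eq:T}, $G(y)q_0$ is a constant vector $p_0$. Take $w=(q_0,p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
(i) Near a given point of $U$, choose a ball $U_0$ on which $F$ is a
diffeomorphism, and a ball $B\subset F(U_0)$ around the image of the point.
Put $U_1=U_0\cap F^{-1}(B)$. The set
\[
\mathcal V:=\{[v]\in\PP^{n+m-1}(\R):v\in\Gamma(A)\text{ for some }A\in U_1\}
\]
is open and connected.

Suppose first that $[v]\in\mathcal V$ and $v=(1,\xi)$, where $\xi$ is a
Liouville vector. Every $A\in\Sigma_v$ then has $\omega(A)=\infty$. By $(*)$,
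the resonant matrices in $\Sigma_v$ lie in countably many proper affine
subspaces. Lemma~\ref{lem:flat}, applied on $\Sigma_v\cap U_0$, gives a unit
vector $w$ with $F(\Sigma_v\cap U_1)\subseteq\Sigma_w$. These points $[v]$ are
dense in $\mathcal V$. If $v_i\to v$, each point of $\Sigma_v\cap U_1$ is a
limit of points of $\Sigma_{v_i}\cap U_1$. So such a $w$ exists for every
$[v]\in\mathcal V$. The set $F(\Sigma_v\cap U_1)$ is nonempty, open, and
closed in the convex set $\Sigma_w\cap B$. Therefore
\begin{equation}\label{eq:sigma}
F(\Sigma_v\cap U_1)=\Sigma_w\cap B.
\end{equation}

By $(*)$, the points $[v]$ and $[w]$ in \eqref{eq:sigma} determine each other.
Thus $f([v]):=[w]$ is an injective map, and the limiting argument shows that
it is continuous. Let $\mathcal R$ be the set of projective lines contained in
$\PP(\Gamma(A))$ for some $A\in U_1$. It is open, and its union is
$\mathcal V$ because $n\geq2$. Let $[v]$ lie on a line of $\mathcal R$ spanned
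by $[v_1]$ and $[v_2]$, and let $[w],[w_1],[w_2]$ be their images. By
\eqref{eq:sigma}, the set $\Sigma_{w_1}\cap\Sigma_{w_2}\cap B$ is nonempty and
lies in $\Sigma_w$. By $(*)$, $w$ lies in the span of $w_1$ and $w_2$.

Theorem~\ref{thm:projective} shows that $f$ is induced by some
$g\in\GL_{n+m}(\R)$, and then $\Gamma(F(A))=g\Gamma(A)$ on $U_1$. By $(*)$,
this identity on any nonempty open set determines $g$ up to a scalar. Since
$U$ is connected, a single $g$ works throughout.

(ii) The Liouville property depends only on the distances from integer vectors
to the graph, so it is invariant under $\GL_{n+m}(\Q)$. Conversely, suppose
that $F$ has Maillet's property, and keep the notation above. Let $[w]$ be a
rational point of the open set $f(\mathcal V)$, and put $v=g^{-1}w$. Since
$n\geq2$, we can fix an integer vector $q$ not parallel to the first block of
$v$. The matrices $A$ with $Aq\in\Q^m$ are dense in $\Sigma_v$, so
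$\{\omega=\infty\}$ is residual in $\Sigma_v$. If $[v]$ were irrational, the
resonant matrices would be meagre in $\Sigma_v$, by $(*)$. Then
$\Sigma_v\cap U$ would contain a Liouville matrix, whose image lies in
$\Sigma_w$ and is resonant. This is impossible. Hence $g^{-1}$ maps the
rational points of an open set to rational points. Applying this to a rational
projective frame shows that $g$ is a multiple of a rational matrix.

It remains to give the $C^1$ example for $m=1$. Let $\mu$ be the distribution
of $\sum_{b\geq1}\epsilon_b2^{-b!}$, where the $\epsilon_b$ are independent
and uniform in $\{0,1\}$. Let $\mu_i$ be the distribution of its $i$th partial
sum, and put
\[
\psi(y)=\int\max\{y-\xi,0\}\,d\mu(\xi),
\qquad
\psi_i(y)=\int\max\{y-\xi,0\}\,d\mu_i(\xi).
\]
Then $|\psi-\psi_i|\leq2^{1-(i+1)!}$, and $\psi$ is $C^1$ because $\mu$ has no
atoms. The map
\[
F(a_1,\dots,a_n)=(a_1+\psi(a_2),a_2,\dots,a_n)
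\]
is a $C^1$ diffeomorphism of $M_{1,n}$. It equals the identity for $a_2<0$ but
not everywhere, so it is not projective.

Let $A=(a_1,\dots,a_n)$ be Liouville and let $j\geq1$. Choose $(q,p)$ with
$|q|\geq2$ and $|Aq-p|<|q|^{-j^2}$, and choose $i\geq1$ with
$2^{i!}\leq|q|^j<2^{(i+1)!}$. For $c=2^{i+i!}$, we have
$c\psi_i(a_2)=c'a_2+c''$ with integers $c',c''$ and $0\leq c'\leq c$. Put
\[
q'=(cq_1,\ cq_2-c'q_1,\ cq_3,\dots,cq_n)\neq0,
\qquad p'=cp+c''q_1.
\]
Then
\[
F(A)q'-p'=c(Aq-p)+cq_1\bigl(\psi(a_2)-\psi_i(a_2)\bigr).
\]
With $H=\max\{2^{i!},|q|\}$, we have $c\leq H^2$, $|q|^{j^2}\geq H^j$, and
$2^{(i+1)!}\geq H^{\min\{i,j\}}$. Hence
\[
2|q'|\leq H^5,\qquad|F(A)q'-p'|\leq H^{5-\min\{i,j\}}.
\]
Since $i\to\infty$ with $j$, criterion \eqref{eq:infinite} gives
$\omega(F(A))=\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The almost everywhere theory of \cite{KM,ABRS} and the theory at Liouville
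points have the same shape. One passes from the first to the second by
replacing constant subspaces with subspaces that depend rationally on the
approximating vector.

\medskip

\noindent
\emph{Real coefficients.}
For maps not defined over $\Q$, condition (a) of Theorem~\ref{thm:main} is
necessary for the weak Maillet property but not sufficient. Already for
rational functions of one variable, there is a further condition on the
coefficients~\cite{MarquesII}. We have not determined its analogue for
matrices. Outside the setting of Theorem~\ref{thm:diffeo}, we also do not
decide when a map with the weak Maillet property avoids resonant values at
Liouville matrices.

\medskip

\noindent
\emph{The role of analyticity.}
Theorem~\ref{thm:main} is false for $C^\infty$ maps, by \cite{MarquesSmooth}.
For diffeomorphisms, the regularity needed for rigidity thus depends on the
number of columns. On the line, infinite smoothness is not enough. For
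frequency vectors of length at least two, a H\"older derivative suffices, and
for the weak property a continuous one does not.

\end{document}
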